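\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Mc}{\mathcal{M}^{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Kappa and psi classes on curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomial relations among the $\kappa$ and $\psi$ classes in the Chow ring of the moduli space of pointed curves of compact type. We prove that every genus-zero relation holds in all genera, and that there are no others as long as one marked point carries no $\psi$ class. In that case, and without restriction in genus zero, we give a closed formula for the Betti numbers of the subring that these classes generate. This extends Pandharipande's theorems on the $\kappa$ ring.
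\end{abstract}

\maketitle

\section{Introduction}

Let $\Mc_{g,n}\subseteq\M_{g,n}$ be the moduli space of stable curves whose dual graph is a tree. Its tautological ring is spanned by monomials in the classes $\kappa_a$ and $\psi_i$, together with the pushforwards of such monomials from the boundary strata. The structure of this ring is unknown. It is not Gorenstein in general \cite{Petersen,CLS}, and on $\M_{g,n}$, Pixton's proposed list of relations has turned out to be incomplete in cohomology \cite{CKPPPS}.

One part of the ring is understood in every genus. Pandharipande \cite{Pand} proved that each relation among the $\kappa$ classes on $\M_{0,2g+n}$ also holds on $\Mc_{g,n}$. For $n>0$, he showed that there are no other relations, and that the rank in degree $d$ is the number of partitions of $d$ into at most $2g-2+n-d$ parts. Pixton \cite{Pixton} wrote these relations explicitly, and Borot--Ragni--Rossi \cite{BRR} recently recovered some of them from F-cohomological field theories.

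These results leave open what happens when the $\psi$ classes are included. Do the genus-zero relations still hold in higher genus, and how large is the ring? To our knowledge, the second question has not been answered even in genus zero. There are new phenomena: for example, the relation $3\kappa_1=\psi_1+\cdots+\psi_5$ on $\M_{0,5}$ has lower degree than any relation among the $\kappa$ classes. Our first theorem answers the first question.

\begin{theorem}\label{thm:1}
Let $n\ge1$ and $2g-2+n>0$, and let $F$ be a homogeneous polynomial in $\kappa_1,\kappa_2,\ldots$ and $\psi_1,\ldots,\psi_n$. Consider the conditions
\begin{enumerate}
\item $F=0$ in $A^*(\M_{0,2g+n})$;
\item $F=0$ in $A^*(\Mc_{g,n})$;
\item $\int_{\M_\Gamma}\lambda_gF=0$ for every stable tree $\Gamma$ of genus $g$ with $n$ legs.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $F$ does not involve $\psi_n$, the three conditions are equivalent.
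\end{theorem}

The integrals in (3) are evaluated in Lemma~\ref{lem:strata}, so the theorem describes the relations by explicit linear equations. These equations are highly dependent, and our second theorem computes their rank. For $0\le s\le n$, let
\[S^*_{g,n,s}\subseteq A^*(\Mc_{g,n})\]
be the $\Q$-subalgebra generated by the $\kappa$ classes and $\psi_1,\ldots,\psi_s$. It vanishes in degrees above $2g-3+n$.

\begin{theorem}\label{thm:2}
Suppose that $s<n$ or $g=0$. For $0\le d\le 2g-3+n$, set $k=2g-2+n-d$ and $N=d+2k$. Then
\[
\dim S^d_{g,n,s}=[q^d]\;\frac{(1+q+\cdots+q^{k-1})^s}{1-q^k}\prod_{i=1}^{k-1}\frac{1-q^{N-s+i}}{1-q^i}.
\]
If $k\ge2$, then as a representation of $\fS_s$, the space $S^d_{g,n,s}$ is isomorphic to the $\fS_{N-s}$-invariants in the degree-$d$ part of $\Q[\zeta_1,\ldots,\zeta_N]/(\zeta_i^k-\zeta_j^k)$.
\end{theorem}

Here $[q^d]$ denotes the coefficient of $q^d$. The case $s=0$ is Pandharipande's formula. At the other extreme, the ring generated by all $\kappa$ and $\psi$ classes on $\M_{0,8}$ has Betti numbers $1,9,46,157,99,1$.

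The proofs have a geometric half and an algebraic half. The geometric half produces two families of relations by localization on stable maps to $\P^1$ and $\P^2$. For $\P^1$, this is the localization of Faber--Pandharipande \cite{FP} and Pandharipande \cite{Pand}. We extract the relations from a leading pole, in the manner of Ionel \cite{Ionel} and Janda \cite{Janda}. Without $\psi$ classes, the first family is Pixton's \cite{Pixton}. The second was then conjectured on $\M_{g,n}$ by Kazarian--Norbury \cite{KN} and proved in cohomology by Chidambaram--Garcia-Failde--Giacchetto \cite{CGG}; our degree bound with $\psi$ classes is the rank of the $2$-spin bundle used there. The algebraic half, which is the main new ingredient, shows that these two families suffice. It is a theorem on invariants of formal one-forms, in the spirit of the work of Feigin--Fuks \cite{FF} on vector fields on the line.

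We do not determine $S^*_{g,n,n}$ for $g>0$. Theorem~\ref{thm:1} shows that it is a quotient of $S^*_{0,2g+n,n}$, but the quotient can be proper, as already happens for the $\kappa$ ring when $n=0$ \cite{Pand}. For instance, $S^2_{0,6,4}$ has dimension $12$, while the whole tautological ring of $\Mc_{1,4}$ has dimension $11$ in degree two \cite{Tavakol}.

\subsection{Plan of the paper}
In Section~\ref{sec:setup}, we collect the monomials in $\kappa$ and $\psi$ into one class $\Omega$ depending on a tuple of formal one-forms, and we show that its integrals over strata are products of residues. In Section~\ref{sec:loc}, we use localization to show that $\Omega$ has no poles when the one-forms degenerate. In Section~\ref{sec:res}, we prove that every invariant function with this regularity is a polynomial in residues, and we count such functions. The two theorems are deduced in Section~\ref{sec:proofs}.

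\section{Definitions and set-up}\label{sec:setup}

Chow groups have rational coefficients, which we extend to $\C$ when convenient. Forgetful maps are denoted by $\pi$; they are proper on compact type. We set $\kappa_a=\pi_*\psi_{n+1}^{a+1}$, and we write $[n]=\{1,\ldots,n\}$ and
\[\chi=2g-2+n,\qquad k=\chi-d.\]
We use the following known facts.
\begin{itemize}
\item Polynomials in $\kappa$ and $\psi$ of degree $d\ge\chi$ vanish on $\Mc_{g,n}$ \cite{GV}.
\item The Hodge bundle satisfies $c(\mathbb E)c(\mathbb E^\vee)=1$ \cite{Mumford}. For $g>0$, the class $\lambda_g$ vanishes on $\Mc_{g,n}$ \cite{vdG}. It also vanishes on the complement, so integration against $\lambda_g$ is well defined on $A^*(\Mc_{g,n})$.
\item There are constants $b_g\neq0$ such that $\int_{\M_{g,n}}\lambda_g\prod\psi_i^{a_i}=b_g\binom{2g-3+n}{a_1,\ldots,a_n}$ \cite{FP}.
\item A class on $\M_{0,n}$ vanishes if its integral over every stratum does \cite{Keel}.
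\end{itemize}

\subsection{The generating class}

\begin{definition}
A \emph{germ} is a tuple $(\omega;\omega_0,\omega_1,\ldots,\omega_n)$ of formal one-forms in a variable $\tau$, such that $\omega$ has a simple zero at $\tau=0$ and $\omega_0$ does not vanish there. We set
\[x=\int_0\omega_0,\qquad y=\omega/\omega_0,\qquad t_i=\omega_i/\omega_0,\]
and we regard $y$ and $t_i$ as power series in $x$.
\end{definition}

For $t=\sum t_ax^a/a!$, put $\hat t(z)=\sum t_az^a$. For a series $Y(z)=Y(0)\exp(\sum_{a\ge1}c_az^a)$ with $Y(0)\neq0$, put
\[K(Y)=Y(0)^{-\chi}\exp\Big(-\sum_{a\ge1}c_a\kappa_a\Big).\]
The \emph{class of a germ} is
\[\Omega_{g,n}(y;t_1,\ldots,t_n)=K(Y)\prod_{i=1}^n\hat t_i(\psi_i),\qquad Y(z)=\hat y(z)/z,\]
and $\Omega^d$ denotes its part of degree $d$. By construction, it is invariant under reparametrization of $\tau$. Replacing $(x,y,t_i)$ by $(ax,by,b_it_i)$ multiplies $\Omega^d$ by
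\begin{equation}\label{eq:scale}
a^kb^{-\chi}\textstyle\prod_ib_i.
\end{equation}

The identities $\pi^*\kappa_a=\kappa_a-\psi_{n+1}^a$ and $\psi_{n+1}\pi^*\psi_i=\psi_{n+1}\psi_i$ give
\begin{equation}\label{eq:pull}
\Omega_{g,n+1}(y;t,y)=\psi_{n+1}\,\pi^*\Omega_{g,n}(y;t).
\end{equation}
If $T(0)=0$, they also give
\begin{equation}\label{eq:push}
\pi_*\Omega_{g,n+1}(y;t,T)=\Omega_{g,n}(y;t)\,\pi_*\frac{\hat T(\psi_{n+1})}{Y(\psi_{n+1})}=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\Omega_{g,n}(y-\epsilon T;t).
\end{equation}
Hence, by Taylor's formula,
\begin{equation}\label{eq:taylor}
\Omega_{g,n}(y-T;t)=\sum_{m\ge0}\frac1{m!}\pi_*\Omega_{g,n+m}(y;t,T,\ldots,T).
\end{equation}
The sum is finite in each degree if $T=O(x^2)$, and it converges formally if $T$ is divisible by a formal parameter. In the latter case, we can allow a constant term.

\begin{lemma}\label{lem:shift}
Let $T\in Q\,\C[[x,Q]]$ and $t_i\in\C[[x,Q]]$, and let $x_0\in Q\,\C[[Q]]$ be the zero of $y=x-T$. Then
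\[\sum_{m\ge0}\frac1{m!}\pi_*\Big(\prod_{i=1}^n\hat t_i(\psi_i)\prod_{j=1}^m\hat T(\psi_{n+j})\Big)=\Omega_{g,n}\big(y(x+x_0);t(x+x_0)\big).\]
\end{lemma}

\begin{proof}
An infinitesimal translation of $y$ and the $t_i$ varies $T$ by $T'-1$ and $t_i$ by $t_i'$. By the string equation, this does not change the left-hand side. We may therefore assume that $x_0=0$, and then \eqref{eq:taylor} applies.
\end{proof}

\subsection{Residues and strata}

The functions $h_i=\omega_i/\omega$ have at most a simple pole. For $j\ge0$ and a set $B$ of positive indices, define
\[\rho_{j,B}=\Res_{\tau=0}\ \omega\,h_0^j\prod_{i\in B}h_i.\]
This vanishes unless $j+|B|\ge2$.

\begin{definition}
Let $W_k(\sigma,s)$ be the space of functions of $(\omega;\omega_0,\ldots,\omega_s)$ spanned by the products $\prod_{v=1}^k\rho_{j_v,B_v}$ with $\sum j_v=\sigma$ and $B_1\sqcup\cdots\sqcup B_k=[s]$.
\end{definition}

\begin{lemma}\label{lem:strata}
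Suppose that $s<n$ and $k\ge1$, or that $g=0$ and $k\ge2$. Set $\omega_i=\omega_0$ for $i>s$, and let $\sigma=2g-2+k+n-s$. As $\Gamma$ ranges over stable trees, the functions $\int_{\M_\Gamma}\lambda_g\Omega^d$ span $W_k(\sigma,s)$.
\end{lemma}

\begin{proof}
For dimension reasons, only trees with $k$ vertices contribute. Both $\Omega$ and $\lambda_g$ restrict to products over the vertices, with $t=1$ at the nodes. Consider a vertex of genus $g_v$ with $e_v$ edges, carrying the markings $B_v\subseteq[s]$ and $m_v$ further markings. Put
\[j_v=2g_v+(e_v-1)+m_v,\qquad\theta=j_v+|B_v|-2.\]
By \eqref{eq:scale}, we may assume that $y=x-T$ with $T=O(x^2)$. Then \eqref{eq:taylor} and the $\lambda_g$ formula show that the vertex contributes
\[b_{g_v}\sum_m\frac{(\theta+m)!}{m!}[x^{\theta+m}]\,T^m\prod_{i\in B_v}t_i=b_{g_v}\theta!\,\Res\frac{\prod_{i\in B_v}t_i}{y^{\theta+1}}\,dx=b_{g_v}\theta!\,\rho_{j_v,B_v}.\]
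Since $\sum j_v=\sigma$, the integral lies in $W_k(\sigma,s)$.

It remains to realize each nonzero product by a tree. This is clear for $k=1$, so let $k\ge2$. The number of odd $j_v$ is at most $\sigma-2g=(k-2)+(n-s)$. Indeed, this is immediate if $g=0$ or $n-s\ge2$, and it follows from parity if $n-s=1$. Thus $\sum\lfloor j_v/2\rfloor\ge g$, and we can write $j_v=2g_v+(e_v-1)+m_v$ with nonnegative summands and
\[\textstyle\sum g_v=g,\qquad\sum(e_v-1)=k-2,\qquad\sum m_v=n-s.\]
Any such sequence $(e_v)$ is the degree sequence of a tree, and the tree is stable because $j_v+|B_v|\ge2$.
\end{proof}

\section{Localization relations}\label{sec:loc}

Throughout this section, $g\ge1$ and $n\ge1$.

\subsection{Two families of relations}
Let
\[Y_1(z)=\sum_{a\ge0}(2a-1)!!\,z^a,\qquad Y_2(z)=\sum_{a\ge0}(2a+1)!!\,z^a.\]

\begin{proposition}\label{prop:basic}
Let $r\in\{1,2\}$ and $I\subseteq[n]$, with $|I|\le1$ if $r=1$. If $2d>r\chi-|I|$, then the degree-$d$ part of $K(Y_r)\prod_{i\in I}Y_1(\psi_i)$ vanishes on $\Mc_{g,n}$.
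\end{proposition}

\begin{proof}
We may assume that $d<\chi$. Let $\C^*$ act on $\P^r$ fixing a hyperplane $P$ and a point $p$, with all tangent weights at $p$ equal to $1$. Let $h$ be the equivariant class of a hyperplane through $p$, and linearize $\O(-1)$ so that its first Chern class is $-h$. We set the equivariant parameter equal to $1$. Then $h|_p=1$, while $h|_P=\varepsilon$ is the ordinary hyperplane class, with $\varepsilon^r=0$.

For $D\ge1$, let $Z_D$ be the pushforward to $\M_{g,n}$ of
\[e\big(R^1\pi_*f^*\O(-1)\big)^r\prod_{i\in I}\mathrm{ev}_i^*h^{r-1}\prod_{i\notin I}\mathrm{ev}_i^*h^r\cap[\M_{g,n}(\P^r,D)]^{\mathrm{vir}}.\]
It is an equivariant class of codimension $r\chi-|I|-D$, so it vanishes for large $D$. Thus
\[Z(Q)=1+(-1)^{r(g-1)}\sum_{D\ge1}\big((-1)^{r+1}Q\big)^DZ_D\]
is a polynomial in $Q$. We compute its part in $A^d(\Mc_{g,n})$ by virtual localization \cite{GP}.

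\emph{Fixed loci.} Only trees contribute. Maps with image in $P$ occur only for $r=2$. For these, the Euler class and the insertions are non-equivariant and their total degree is at least the virtual dimension, so they contribute only in degree $3g-3+n>d$.

Now consider a vertex over $P$ with $e\ge1$ edges. If it has positive degree, the normalization sequence gives a factor $(-\varepsilon)^r=0$ in the Euler class at each node. If it has degree zero, the corresponding factor is
\[\big(e(\mathbb E^\vee\otimes\O(-1))\,(-\varepsilon)^{e-1}\big)^r.\]
This vanishes if $e\ge2$. It also vanishes if the genus is positive, since the top Hodge class is zero on compact type and so the first factor is divisible by $\varepsilon$. Finally, the insertions allow at most one marking at such a vertex, and it must belong to $I$. The remaining graphs therefore have one vertex of genus $g$ over $p$, joined to leaves over $P$ that are either unmarked or carry one marking from $I$.

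\emph{Contributions.} By Mumford's relation, the central vertex contributes $(-1)^{r(g-1)}$, times $(-1)^r$ for each edge. An edge of degree $\delta$ moves in a family parametrized by $P$ and has tangent class $w=(1-\varepsilon)/\delta$ at $p$. Including this sign, its automorphisms, and the smoothing of its node, it contributes
\[\frac{(-1)^r}{\delta\,(w-\psi)}\cdot\frac{\prod_{j=1}^{\delta-1}(-\varepsilon-jw)^r}{(-w)^\delta\,\delta!\,\prod_{j=1}^{\delta}(\varepsilon+jw)^r}=\frac{(-1)^{(r+1)\delta}\,w^{-\delta}}{\delta\cdot\delta!\,(w-\psi)}.\]
An unmarked leaf contributes a further factor $-w$, and a marked leaf contributes $\varepsilon^{r-1}$.

The function $1/(w-z)$ is $\hat t$ for $t=e^{x/w}/w$. So $Z(Q)$ is the left-hand side of Lemma~\ref{lem:shift}, with $t_i=1$ for $i\notin I$ and
\[T=-\int_P\mathcal T\Big(\frac{Qe^{x/(1-\varepsilon)}}{1-\varepsilon}\Big),\qquad t_i=1+Qe^x\,\mathcal T'(Qe^x)\quad(i\in I).\]
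Here $\mathcal T(X)=\sum_{\delta\geq1}\delta^{\delta-1}X^\delta/\delta!$ is the tree function, which satisfies $\mathcal T=Xe^{\mathcal T}$. With $v=\mathcal T(Qe^x)$, we have $T=-v$ for $r=1$ and $T=-(x+1)v/(1-v)$ for $r=2$. In the coordinate $\eta=x+v$, we get $v=Qe^\eta$ and
\[x=\eta-Qe^\eta,\qquad y=\frac{\eta}{(1-Qe^\eta)^{r-1}},\qquad t_i=\frac1{1-Qe^\eta}\quad(i\in I).\]
By Lemma~\ref{lem:shift}, the class $\Omega^d$ of this germ at $\eta=0$ is a polynomial in $Q$.

\emph{The leading pole.} Put $Q=1-\lambda$ and $\eta=\lambda\tau$. Up to relative errors $O(\lambda)$,
\[x-x_0=\lambda^2\Big(\tau-\frac{\tau^2}2\Big),\qquad y=\frac{\lambda^{2-r}\tau}{(1-\tau)^{r-1}},\qquad t_i=\frac{\lambda^{-1}}{1-\tau}\quad(i\in I).\]
After removing the powers of $\lambda$, the limiting germ has $t_i=(1-2x)^{-1/2}$ and $dy/dx=(1-2x)^{1/2-r}$. That is, $\hat t_i=Y_1$ and $Y=Y_r$. By \eqref{eq:scale},
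\[\Omega^d=\lambda^{r\chi-|I|-2d}\Big(\Big[K(Y_r)\prod_{i\in I}Y_1(\psi_i)\Big]_d+O(\lambda)\Big).\]
Since $\Omega^d$ has no pole at $\lambda=0$, the proposition follows.
\end{proof}

\subsection{Regularity}
We next let a zero of $\omega_0$ approach the origin.

\begin{lemma}\label{lem:reg}
Consider a family of germs, defined for small $\lambda\ne0$, with all forms holomorphic near $(\tau,\lambda)=(0,0)$. Suppose that $\omega_0/d\tau$ vanishes at $(0,0)$ and that both of its partial derivatives are nonzero there. Then $\Omega^d$ is regular at $\lambda=0$ in each of the following cases:
\begin{enumerate}
\item $y/\tau$ is a holomorphic unit, and all but at most one of the $t_i$ are holomorphic;
\item $\omega/(\tau\,d\tau)$ is a holomorphic unit.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, we can change $\tau$ and $\lambda$ so that $x=\lambda\tau+\tau^2/2$. Let $\O$ be the ring of holomorphic germs in $\lambda$, and put $\gamma=d\tau/dx=1/(\lambda+\tau)$. Then $\hat\gamma=\lambda^{-1}Y_1(-z/\lambda^2)$. Set
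\[M'=\O[z]+\O[z]\,z\hat\gamma\ \subseteq\ M=\O[z]+\O[z]\,\hat\gamma.\]
We have $\hat t\in M'$ for $t\in\O[\tau]$, and $\hat t\in M$ for $t\in\gamma\,\O[\tau]$. This follows by induction on the degree, using $\hat t=t(0)+z\,\widehat{\gamma\,\partial_\tau t}$ and division by $\lambda+\tau$. Since $\Omega^d$ involves only finitely many Taylor coefficients, we may replace holomorphic functions by elements of $\O[\tau]$.

First take $y=y_r$ in case $(r)$, where $y_1=\tau$ and $y_2=\gamma\tau$. Then $Y=\lambda^{-r}Y_r(-z/\lambda^2)$. By linearity, and after factoring out powers of the $\psi_i$, we may assume that each $\hat t_i$ is one of the displayed generators of $M$ or $M'$. In case (1), we use $M$ at one marking and $M'$ at the others, and we remove the markings with $\hat t_i=z\hat\gamma=\hat y_1$ by means of \eqref{eq:pull}. In both cases, what remains has degree-$d$ part equal to $\pm\lambda^{r\chi-|I|-2d}$ times the class in Proposition~\ref{prop:basic}. It is therefore regular.

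In general, $y=cy_r-T$ with $c\in\O^\times$ and $T=O(x^2)$. Here $\hat T\in M'$ in case (1) and $\hat T\in M$ in case (2). The lemma follows from \eqref{eq:scale} and \eqref{eq:taylor}.
\end{proof}

We now use the coordinates on the space of germs given by the Taylor coefficients of $f$ and $u_i$, where
\[\omega=\tau f\,d\tau,\qquad h_i=u_i/\tau,\qquad\omega_i=u_if\,d\tau.\]

\begin{proposition}\label{prop:poly}
Let $\ell$ be a linear functional on $A^d(\Mc_{g,n})$, with $k\ge1$, and let $P=\ell(\Omega^d)$.
\begin{enumerate}
\item $P$ is a polynomial. It is homogeneous of degree $k$ in $f$, of degree $2g-2+k$ in $u_0$, and of degree one in each of $u_1,\ldots,u_n$.
\item For each $0\le i\le n$, the derivative of $P$ in the direction $\delta u_i=b/f$ is a polynomial in the coefficients of $f,u_0,\ldots,u_n$ and of the power series $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
The degrees follow from \eqref{eq:scale}. The functions in question can have poles only along $u_0(0)=0$ and $f(0)=0$. To test for these, take $f$, $u_i$, and $b$ to be general polynomials, and let the constant term of $u_0$ or $f$ be $\lambda$. For $u_0$, case (2) of Lemma~\ref{lem:reg} applies. For $f$, case (1) applies, since $y=\tau/u_0$ and $t_i=u_i/u_0$. This proves (1).

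For (2), only the divisor $f(0)=0$ remains to be checked. If $i\ge1$, the derivative is obtained by replacing $\omega_i$ with $b\,d\tau$, and case (1) of the lemma applies again.

If $i=0$, let $H=\int_0b\,d\tau$. The vector field $H\partial_x$ varies $\omega_0$, $\omega$, and $\omega_j$ by $b\,d\tau$, $d(Hy)$, and $d(Ht_j)$, respectively, and it annihilates $P$. So it suffices to treat the variations $\delta\omega_j=d(Ht_j)$ for $j\geq 1$ and $\delta\omega=d(Hy)$. The former were just handled. By \eqref{eq:push}, the latter is computed by a pushforward from $\Mc_{g,n+1}$ with $\omega_{n+1}=d(Hy)$. This is covered by case (1) of the lemma, with the new marking as the exceptional one.
\end{proof}

\section{Invariants and residues}\label{sec:res}

This section does not involve moduli of curves. Its goal is the following characterization of products of residues.

\begin{theorem}\label{thm:res}
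Let $k,N\ge1$. Let $P(f;u_1,\ldots,u_N)$ be a polynomial, homogeneous of degree $k$ in $f$ and linear in each $u_i$. Suppose that
\begin{enumerate}
\item as a function of $\omega=\tau f\,d\tau$ and $h_i=u_i/\tau$, it is invariant under reparametrization;
\item it remains a polynomial when any one $u_i$ is replaced by $b/f$.
\end{enumerate}
Then $P\in W_k(0,N)$. Moreover, $W_k(0,N)$ is isomorphic as a representation of $\fS_N$ to the part of degree $N-2k$ in $\C[\zeta_1,\ldots,\zeta_N]/(\zeta_i^k-\zeta_j^k)$.
\end{theorem}

We will interpret $P$ as a functional on the top cohomology of a de Rham complex on $\Sym^k\C$. We first compute this cohomology, and then show that residues detect it.

\subsection{The complexes}
Let $\Lambda_k=\C[e_1,\ldots,e_k]$ be the ring of symmetric polynomials in $\tau_1,\ldots,\tau_k$, and let $\Pi(\zeta)=\prod_v(\zeta-\tau_v)$. For a finite set $B$, put
\[R(k,B)=\Lambda_k[\zeta_i:i\in B]\big/\big(\Pi(\zeta_i):i\in B\big).\]
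This is free over $\Lambda_k$ on the \emph{reduced monomials} $\prod\zeta_i^{a_i}$ with $0\le a_i<k$. For integers $\mu$ and $\nu$, set
\[E^{\mu,\nu}(k,B)=e_k^\mu\prod_{i\in B}\zeta_i^{-\nu}\cdot R(k,B)\,\frac{d\tau_1}{\tau_1}\wedge\cdots\wedge\frac{d\tau_k}{\tau_k}.\]
The module $E^{\mathrm{loc}}=E^{\mu,\nu}[e_k^{-1}]$ does not depend on $\mu$ or $\nu$. For $k=0$, these modules are $\C$ if $B$ is empty and zero otherwise.

Each map $\phi:B\to[k]$ turns an element $\alpha$ into a $k$-form $\alpha_\phi$ by the substitution $\zeta_i=\tau_{\phi(i)}$. These forms determine $\alpha$, so we regard $\alpha$ as a vector-valued form. The modules are stable under Lie derivatives along the vector fields
\[L_a=\sum_v\tau_v^{a+1}\partial_{\tau_v}\qquad(a\ge0).\]
The \emph{weight} of a form is its eigenvalue under $L_0$.

Let $\Theta$ be the $\Lambda_k$-span of the $L_a$ with $a\ge0$, and $\Theta'$ the span of those with $a\ge1$. Both are Lie algebras. The relations
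\begin{equation}\label{eq:L}
\sum_{i=0}^k(-1)^ie_iL_{a+k-i}=0
\end{equation}
show that $\Theta$ has basis $L_0,L_1,\ldots,L_{k-1}$, while $\Theta'$ has basis $e_kL_0,L_1,\ldots,L_{k-1}$.

For any of the above modules $E$, contraction with vector fields embeds
\[C(E)=E\otimes_{\Lambda_k}\textstyle\bigwedge^\bullet\Theta\qquad\text{and}\qquad C'(E)=E\otimes_{\Lambda_k}\bigwedge^\bullet\Theta'\]
in the vector-valued forms, with $E$ in the top degree $k$. By Cartan's formula, they are subcomplexes, and $d$ is given by the Chevalley--Eilenberg expression in Lie derivatives and brackets. Contraction with $L_0$ shows that $C(E)$ is acyclic in nonzero weights.

For $k\geq1$, we have $C(E)\supseteq C'(E)\supseteq C(e_kE)$. Put
\[G(E)=C'(E)/C(e_kE)=(E/e_kE)\otimes\textstyle\bigwedge^\bullet\langle L_1,\ldots,L_{k-1}\rangle.\]
Two facts are immediate:
\begin{itemize}
\item the map $C'(E)\to G(E)$ is a quasi-isomorphism in nonzero weights;
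\item contraction with $L_0$ identifies $G(E)$ with $C(E)/C'(E)$, lowering degrees by one and changing the sign of $d$.
\end{itemize}

\begin{lemma}\label{lem:G}
Let $k\ge1$ and $E=E^{\mu,\nu}(k,B)$.
\begin{enumerate}
\item If $\mu\ge1$ and $\nu\le1$, then $G(E)$ has cohomology only in top degree, and the reduced monomials give a basis of it.
\item If $\mu\le-1$ and $\nu\ge k-1$, then $G(E)$ is acyclic in all weights $w\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $e_k$, the polynomial $\Pi(\zeta)$ becomes $\zeta\prod_{v<k}(\zeta-\tau_v)$. Filter $R(k,B)/(e_k)$ using the ideals generated by the products $\zeta^S=\prod_{i\in S}\zeta_i$ for $S\subseteq B$. These ideals are stable under the $L_a$. The graded pieces are $\zeta^SR(k-1,S)$, on which $\zeta_i$ acts as zero for $i\notin S$.

In $E$, the operator $L_a$ acts on a coefficient $F\in R(k,B)$ by
\[F\mapsto L_aF+\Big((\mu+a)\sum_v\tau_v^a-\nu\sum_i\zeta_i^a\Big)F.\]
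For $a\ge1$, it therefore acts on the piece indexed by $S$ as it does on $E'=E^{\mu,\nu-1}(k-1,S)$. Also, modulo $e_k$, the relations \eqref{eq:L} become those of $\Theta'$ in $k-1$ variables. So $G(E)$ is filtered with graded pieces $C'(E')$. Top degrees correspond, and weight $w$ corresponds to weight
\[w'=w-\mu+\nu\,|B\setminus S|.\]

If $k=1$, the only nonzero piece is $\C$ with $w'=0$, and both statements follow. Let $k\ge2$. In case (1), all weights of $C'(E')$ are positive, and in case (2) we have $w'>0$. In either case we may replace $C'(E')$ by $G(E')$ and apply induction. For (1), note that multiplication by $\zeta^S$ carries the reduced monomials of $R(k-1,S)$ to those of $R(k,B)$ with support $S$.
\end{proof}

\begin{corollary}\label{cor:H}
\begin{enumerate}
\item For $\mu\ge1$, a basis of $H^k(C(E^{\mu,1}))$ is given by the forms of weight zero among
\[e_k^{j}\prod_i\zeta_i^{a_i-1}\,\frac{d\tau_1}{\tau_1}\wedge\cdots\wedge\frac{d\tau_k}{\tau_k}\qquad(j\ge\mu,\ 0\le a_i<k).\]
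In particular, $H^k(C(E^{2,1}))\to H^k(C(E^{1,1}))$ is injective.
\item For $\nu\ge k-1$, the inclusion $C(E^{0,\nu})\subseteq C(E^{\mathrm{loc}})$ is a quasi-isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Work in weight zero and use the filtration by the complexes $C(E^{j,\nu})\supseteq C'(E^{j,\nu})\supseteq C(E^{j+1,\nu})$. Part (2) follows from Lemma~\ref{lem:G}(2).

In (1), the filtration is finite. By Lemma~\ref{lem:G}(1), the cohomology of its graded pieces has a basis consisting of the listed forms $\alpha$ and their contractions $\iota_{L_0}\alpha$. All of these are closed in $C(E^{\mu,1})$, since $d\iota_{L_0}\alpha=L_0\alpha=0$. So the spectral sequence degenerates.
\end{proof}

\subsection{Gluing zero to infinity}
We now work in the analytic topology on $X=\Sym^k\P^1\cong\P^k$. Let
\[U_0=\Sym^k\C,\qquad U_\infty=\Sym^k(\P^1\setminus0),\qquad U=U_0\cap U_\infty,\]
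and let $H_0$ be the hyperplane $X\setminus U_\infty$. For a nonzero integer $m$, let $\Phi_m$ be the map $\tau_v\mapsto\tau_v^m$.

For a line bundle $\mathcal G$ on $\P^1$, let $\mathcal G^{[k]}$ be the bundle on $X$ whose fiber at a divisor $D$ is $H^0(\mathcal G|_D)$. Given integers $\nu$ and $\nu'$, define
\[\cC^{k-p}=\big(\O(\nu[0]+\nu'[\infty])^{[k]}\big)^{\otimes B}\otimes\O(-H_0)\otimes\textstyle\bigwedge^p\O^{[k]}.\]
We view a section $\xi$ of $\O^{[k]}$ as the vector field $\sum\xi(\tau_v)\tau_v\partial_{\tau_v}$, and sections of $\cC$ as vector-valued forms, as before. The algebraic sections over $U_0$ and $U_\infty$ are $C(E^{1,\nu})$ and $\Phi_{-1}^*C(E^{0,\nu'})$, respectively. These open sets cover $X$ up to codimension two, so $\cC$ is a complex of sheaves. The complex of holomorphic sections
\[\cA=\Gamma(U,\cC)\]
does not depend on $\nu$ or $\nu'$.

\begin{proposition}\label{prop:MV}
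Let $\nu\in\{0,1\}$ and $\nu'=k-1-\nu\ge0$. Then
\[C(E^{1,\nu})\oplus\Phi_{-1}^*C(E^{0,\nu'})\longrightarrow\cA\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $B$ at once. Note that $C(E^{1,0})$ is acyclic, since its weights are positive. So by Corollary~\ref{cor:H}(2), the case $\nu=0$ says that $C(E^{\mathrm{loc}})\to\cA$ is a quasi-isomorphism.

The bundle $\O(k-1)^{[k]}$ is trivial. The ideal sequence of the universal divisor in $\P^1\times\P^k$ gives $\O^{[k]}\cong\O\oplus\O(-1)^{k-1}$. Hence each term of $\cC$ is a sum of line bundles $\O(-a)$ with $1\le a\le k$, and
\begin{equation}\label{eq:acyclic}
R\Gamma(X,\cC)=0.
\end{equation}

Let $X'=X\setminus\{k[\infty]\}$, and let $j:U_0\to X'$ be the inclusion. We claim that $\cC\to Rj_*j^*\cC$ is a quasi-isomorphism on $X'$.

Consider a divisor containing $\infty$ with multiplicity $r$, where $1\le r\le k-1$. It has a basis of Stein neighborhoods $V_1\times V_2$, where $V_1$ is the $r$th symmetric power of a disc about $\infty$. Their intersections with $U_0$ are the Stein sets $V_1^\circ\times V_2$, where $V_1^\circ$ is the symmetric power of the punctured disc. On $V_1\times V_2$, the complex $\cC$ is the sum, over decompositions $B=B_1\sqcup B_2$, of external products of the analogous complexes for $(r,B_1)$ and $(k-r,B_2)$, with the same $\nu$ and $\nu'$. Completed tensor product is exact on nuclear Fr\'echet spaces, so it suffices to show that
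\[\Gamma(V_1,\cC)\to\Gamma(V_1^\circ,\cC)\]
is a quasi-isomorphism.

Averaging over rotations is homotopic to the identity, so we may pass to weight zero. The map then becomes the weight-zero part of $\Phi_{-1}^*C(E^{0,\nu'}(r,B_1))\to\cA(r,B_1)$. Since $\nu'\ge k-2\ge r-1$, this is a quasi-isomorphism by Corollary~\ref{cor:H}(2) and the inductive hypothesis. The claim follows.

By the claim, $R\Gamma(X',\cC)=\Gamma(U_0,\cC)$ and $R\Gamma(X'\cap U_\infty,\cC)=\cA$. The Mayer--Vietoris sequence for $X=X'\cup U_\infty$ and \eqref{eq:acyclic} now show that
\[\Gamma(U_0,\cC)\oplus\Gamma(U_\infty,\cC)\to\cA\]
is a quasi-isomorphism. Finally, holomorphic sections of weight zero over $U_0$ or $U_\infty$ are algebraic.
\end{proof}

\subsection{Periods}
Let $\mathbf T=(\C^*)^k$, and let $\Delta\subseteq\mathbf T$ be the union of the diagonals. The diagonals cut the compact torus into \emph{chambers}, one for each cyclic order of $[k]$. We give each chamber the orientation of the torus.

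\begin{lemma}\label{lem:periods}
A form $\alpha\in\cA^k$ is exact if $\int_c\alpha_\phi=0$ for all $\phi$ and all chambers $c$.
\end{lemma}

\begin{proof}
Away from $\Delta$, the complex $\cC|_U$ is the de Rham complex of the local system $\mathcal L$ attached to the representation $\C^{[k]^B}\otimes\mathrm{sgn}$ of $\fS_k$. Sections of $\cC|_U$ are holomorphic on $\mathbf T$. They restrict to zero on each diagonal, because they are contractions of top forms with vector fields tangent to it.

Near any point of $U$, the radial vector field centered at that point is a local section of $\O^{[k]}$, and its flow preserves $\cC$. So the usual homotopy proves the Poincar\'e lemma for $\cC|_U$. It follows that $\cC|_U$ resolves the extension of $\mathcal L$ by zero, and integration embeds $H^k(\cA)$ in $H^k(\mathbf T,\Delta;\C^{[k]^B})$. The pair $(\mathbf T,\Delta)$ retracts onto its intersection with the compact torus, so the chambers form a basis of $H_k(\mathbf T,\Delta)$.
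\end{proof}

Write $\Res_\phi\alpha$ for the integral of $\alpha_\phi$ over the whole compact torus, divided by $(2\pi i)^k$.

\begin{proposition}\label{prop:detect}
If $\alpha\in E^{1,1}$ has weight zero and $\Res_\phi\alpha=0$ for all $\phi$, then $\alpha$ is exact in $C(E^{1,1})$.
\end{proposition}

\begin{proof}
For $k=1$, the form $\alpha$ is a multiple of $d\tau/\tau$ and hence zero. Let $k\ge2$.

Take a configuration in a chamber $c'$ and visit its points counterclockwise in the cyclic order of a chamber $c$. Let $w=w(c,c')$ be the number of full turns made, so that $1\le w\le k-1$. For $m>0$, this configuration has
\[m\binom{m+k-1-w}{k-1}\]
preimages under $\Phi_m$ that lie in $c$. Indeed, there are $m$ lifts of the first point, after which the remaining $m-w$ turns must be distributed among the $k$ gaps. (This is the cyclic version of the count of riffle shuffles; compare \cite{Loday}.) Therefore
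\begin{equation}\label{eq:power}
\int_c\Phi_m^*\alpha_\phi=\sum_{c'}m\binom{m+k-1-w(c,c')}{k-1}\int_{c'}\alpha_\phi.
\end{equation}
The map $\Phi_{-1}$ replaces $w$ by $k-w$ and multiplies the orientation by $(-1)^k$. It follows that \eqref{eq:power} also holds for $m<0$, with the binomial coefficient read as a polynomial in $m$.

The right-hand side of \eqref{eq:power} is a polynomial in $m$ of degree at most $k$, and it is divisible by $m^2$. Its coefficient of $m^k$ is a multiple of $\Res_\phi\alpha$, which is zero. It is thus $m^2$ times a polynomial of degree at most $k-3$. By Lagrange interpolation, its value at $1$ is a universal linear combination of its values at $-1,\ldots,-(k-2)$. So by Lemma~\ref{lem:periods}, there are constants $c_m$ such that
\[\alpha-\sum_{m=1}^{k-2}c_m\Phi_{-m}^*\alpha\]
is exact in $\cA$.

For $1\le m\le k-2$, we have $\Phi_m^*\alpha\in E^{m,m}\subseteq E^{0,k-2}$. The sum therefore lies in $\Phi_{-1}^*E^{0,k-2}$, and Proposition~\ref{prop:MV} with $\nu=1$ shows that $\alpha$ is exact in $C(E^{1,1})$.
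\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Expand $\prod_vf(\tau_v)\prod_iu_i(\zeta_i)$ in monomials in the coefficients of $f$ and the $u_i$. The resulting coefficients form a basis of $\Lambda_k[\zeta_1,\ldots,\zeta_N]$. So there is a unique functional $\ell$ on this ring with
\[P=\ell\Big(\prod_vf(\tau_v)\prod_iu_i(\zeta_i)\Big).\]
By invariance under scaling of $\tau$, it is supported in degree $N-2k$.

Substitute $f=(1-c\tau)\tilde f$ and, for one index $i$, $u_i=\tilde u/(1-c\tau)$. Then $u_i=b/f$ with $b$ independent of $c$. By hypothesis (2), $P$ becomes a polynomial of degree $k-1$ in $f$, so its coefficient of $c^k$ vanishes. The coefficient of $c^k$ in $\prod_v(1-c\tau_v)/(1-c\zeta_i)$ is $\Pi(\zeta_i)$. Hence $\ell$ kills all multiples of $\Pi(\zeta_i)$, and it descends to $R(k,[N])$.

We may thus view $\ell$ as a functional on the weight-zero part of $E^{2,1}(k,[N])$, with
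\[P=\ell\Big(\omega(\tau_1)\wedge\cdots\wedge\omega(\tau_k)\prod_ih_i(\zeta_i)\Big).\]
Hypothesis (1) says that $\ell$ kills the image of every $L_a$. In other words, it is a functional on $H^k(C(E^{2,1}))$.

By Proposition~\ref{prop:detect} and Corollary~\ref{cor:H}(1), the functionals $\Res_\phi$ span the dual of this space. The polynomial corresponding to $\Res_\phi$ is $\prod_v\rho_{0,\phi^{-1}(v)}$. Therefore $P\in W_k(0,N)$, and $W_k(0,N)$ is dual to $H^k(C(E^{2,1}))$.

By Corollary~\ref{cor:H}(1), the latter is the permutation representation on the pairs $(j,a)$ with $j\ge0$, $a\in\{0,\ldots,k-1\}^N$, and $kj+\sum a_i=N-2k$. These pairs also index the basis $\zeta_1^{kj}\prod\zeta_i^{a_i}$ of the space in the statement.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

Fix $d$ with $k\ge1$, and let $N=d+2k=\chi+k$. Set $\omega_i=\omega_0$ for $i>s$. We may regard $\Omega^d$ as a function with values in the degree-$d$ part of the polynomial ring $\C[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_s]$. As such, it depends on $(g,n)$ only through $\chi$. Its values span that space, because $Y$ and the $\hat t_i$ are arbitrary. Hence the space of functions
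\[V_{g,n,s}=\{\ell(\Omega^d):\ell\in\operatorname{Hom}(A^d(\Mc_{g,n}),\C)\}\]
is identified with the annihilator of the degree-$d$ relations, and it is dual to $S^d_{g,n,s}\otimes\C$.

\begin{proposition}\label{prop:V}
Exclude the case $(g,k,s)=(0,1,n)$. Then $V_{g,n,s}\subseteq W_k(N-s,s)$. If $s<n$ or $g=0$, equality holds, and $V_{g,n,s}$ is spanned by the functions $\int_{\M_\Gamma}\lambda_g\Omega^d$.
\end{proposition}

\begin{proof}
For $g=0$, this follows from Keel's theorem and Lemma~\ref{lem:strata}.

Let $g\ge1$, and first take $s=n$. By Proposition~\ref{prop:poly}, a function $P\in V_{g,n,n}$ is a polynomial of degree $N-n$ in $u_0$. Its polarization in $u_0$ is linear in $N$ series and invariant under reparametrization. By Proposition~\ref{prop:poly}(2), it also satisfies hypothesis (2) of Theorem~\ref{thm:res}. So the polarization lies in $W_k(0,N)$. Setting $u_i=u_0$ for all $i>s$ gives the inclusion for every $s$. The remaining statements follow from Lemma~\ref{lem:strata}.
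\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
If $F$ has degree at least $\chi$, all three conditions hold, so assume that $k\ge1$. The implication $(2)\Rightarrow(3)$ holds because integration against $\lambda_g$ is well defined on compact type. For $g=0$, the theorem reduces to Keel's.

For $g\ge1$ and $s\le n$, Proposition~\ref{prop:V} gives
\[V_{g,n,s}\subseteq W_k(N-s,s)=V_{0,2g+n,s}.\]
Taking annihilators with $s=n$ proves $(1)\Rightarrow(2)$. For $s=n-1$, the two spaces are equal and are spanned by the integrals over strata, which proves $(3)\Rightarrow(1)$.\qed

\subsection{Proof of Theorem~\ref{thm:2}}
If $g=0$ and $k=1$, then $d$ is the top degree and both sides of the formula equal $1$. Otherwise, put $\sigma=N-s\ge0$. By Proposition~\ref{prop:V} and polarization,
\[(S^d_{g,n,s}\otimes\C)^\vee\cong W_k(\sigma,s)\cong W_k(0,N)^{\fS_\sigma}\]
as representations of $\fS_s$. Representations of symmetric groups are self-dual and determined by their characters, so Theorem~\ref{thm:res} gives the asserted isomorphism.

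A basis of the $\fS_\sigma$-invariants is indexed by an integer $j\ge0$, a sequence of $s$ exponents in $\{0,\ldots,k-1\}$, and a multiset of $\sigma$ such exponents, where $kj$ and all the exponents sum to $d$. The generating functions of these three choices are
\[\frac1{1-q^k},\qquad(1+q+\cdots+q^{k-1})^s,\qquad\prod_{i=1}^{k-1}\frac{1-q^{\sigma+i}}{1-q^i},\]
and their product gives the stated formula.\qed

\end{document}
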